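\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{DCA}{Denjoy--Carleman--Ahlfors Theorem}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Virtual immediate basins between accesses]{Virtual immediate basins between accesses to infinity for Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
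R\"uckert and Schleicher proved that between two invariant accesses to infinity of an immediate basin for Newton's method of an entire function $f$ there is another immediate basin or a virtual immediate basin, provided the Newton map is finite-to-one there. They expected this proviso to be unnecessary, but Bergweiler found a counterexample of infinite order. We prove that their expectation is correct for all $f$ of finite lower order. For arbitrary $f$, we show that between two such accesses there is always a zero of $f$ or a direct singularity of $f^{-1}$ over $0$, and that the conclusion of R\"uckert and Schleicher can fail only if there are uncountably many such singularities. We also construct counterexamples of arbitrarily slow growth beyond finite order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a non-constant entire function. We are concerned with the iterates of its \emph{Newton map}
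\[
N(z) = z - \frac{f(z)}{f'(z)}.
\]
The fixed points of $N$ in $\C$ are the zeros of $f$, and all of them are attracting. The Fatou component $U$ containing a zero $\xi$ is called the \emph{immediate basin} of $\xi$. It is simply connected and unbounded, as shown by Przytycki \cite{prz} for polynomials and by Mayer and Schleicher \cite{ms} in general. In fact all Fatou components of $N$ are simply connected, by results of Shishikura \cite{shi} and of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}.

For transcendental $f$ there may also be invariant Fatou components in which $N^n \to \infty$. These are the \emph{virtual immediate basins} introduced in \cite{ms}. (The original definition asks in addition for a simply connected absorbing set. This is automatic for a simply connected component, see \cite[Section~3]{ber}.) Buff and R\"uckert \cite{br} proved that every logarithmic singularity of $f^{-1}$ over $0$ produces a virtual immediate basin. Bergweiler, Drasin and Langley \cite{bdl} showed that such basins can also occur when $f$ has no finite asymptotic value.

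An \emph{access} to infinity from $U$ is a homotopy class of curves in $U$ which start at $\xi$ and tend to $\infty$. For polynomials, accesses are the main tool in the construction of universal sets of starting points by Hubbard, Schleicher and Sutherland \cite{hss}. We assume $U \neq \C$ and denote the hyperbolic distance in $U$ by $\varrho_U$. Each access contains exactly one hyperbolic geodesic ray starting at $\xi$.

\begin{defn*}[{\bf Regular access}{}]
An access is \emph{regular} if $\varrho_U(z, N(z))$ is bounded on its geodesic ray.
\end{defn*}

The invariant accesses of R\"uckert and Schleicher \cite{rs} are regular (see Section~\ref{sec:back}).

\begin{defn*}[{\bf Sector}{}]
A \emph{sector} of $U$ is either of the two components of $\C \setminus (\gamma_1 \cup \gamma_2)$, where $\gamma_1$, $\gamma_2$ are the geodesic rays of two different regular accesses. A singularity of $f^{-1}$ \emph{lies in} a domain if one of its neighbourhoods is contained in this domain.
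\end{defn*}

If $f$ is a polynomial, then every sector contains a zero of $f$. This follows from the main theorem of R\"uckert and Schleicher \cite[Theorem~5.1]{rs}, which applies to all entire functions. It says that the region between two invariant accesses contains an immediate basin or a virtual immediate basin, unless some point of the Riemann sphere has infinitely many $N$-preimages in this region. For transcendental $N$, all points with at most two exceptions have infinitely many preimages in the plane, so this is a serious restriction. R\"uckert and Schleicher stated their belief that it is unnecessary. Bergweiler \cite[Theorem~2]{ber} showed that it cannot simply be dropped. He constructed an entire function with a single zero, whose immediate basin contains the real line, and with no virtual immediate basin.

Bergweiler's function has infinite order. To our knowledge, the problem has remained open for functions of finite order, and no general statement about the region between two accesses was known without the finiteness assumption. Our first result is such a statement.

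\begin{thmA}
Let $f$ be an entire function and let $S$ be a sector of an immediate basin of its Newton map. Suppose that $f$ has no zeros in $S$. Then at least one direct singularity of $f^{-1}$ over $0$ lies in $S$. If the number $n$ of these singularities is finite, then $S$ contains exactly $n$ virtual immediate basins and exactly $n$ zeros of $f'$, counted with multiplicity.
\end{thmA}

A function of finite lower order has only finitely many direct singularities. So for these functions the problem of R\"uckert and Schleicher has a positive solution.

\begin{corA}
If $f$ has finite lower order, then every sector contains an immediate basin or a virtual immediate basin.
\end{corA}

For functions of arbitrary growth there is just one further possibility.

\begin{thmB}
Let $f$ be an entire function and let $S$ be a sector of an immediate basin of its Newton map. If $S$ contains no immediate basin and no virtual immediate basin, then uncountably many direct singularities of $f^{-1}$ over $0$ lie in $S$, and none of them is logarithmic.
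\end{thmB}

In particular, the conclusion of Corollary~A' holds for every $f$ whose singular values do not accumulate at $0$. The next theorem shows that this condition and the growth condition are both sharp. As usual, $M(r,f) = \max_{|z| = r}|f(z)|$.

\begin{thmC}
Let $d \ge 2$ be an integer and let $\omega$ be a positive function with $\omega(r) \to \infty$ as $r \to \infty$. There exists an entire function $f$ with exactly one zero, such that:
\begin{itemize}
\item[$(a)$] $\log M(r,f) \le r^{\omega(r)}$ for all large $r$,
\item[$(b)$] the singular values of $f$ form a bounded set which accumulates only at $0$,
\item[$(c)$] $N$ has degree $d+1$ on the immediate basin $U$ of the zero, and $U$ has exactly $d$ regular accesses, all of them invariant in the sense of \cite{rs},
\item[$(d)$] every Fatou component of $N$ lies in the basin of an attracting cycle.
\end{itemize}
In particular, $N$ has no virtual immediate basins, no Baker domains of any period and no wandering domains.
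\end{thmC}

The proof of Theorem~A starts from the following observation. Along a suitable curve in a regular access, the Newton step $N(z) - z$ winds only a bounded number of times relative to the tangent. Hence $\log f$ maps this curve to a curve of bounded turning. If $\log f$ grows fast in the sector, this forces infinitely many direct singularities. If it grows slowly, then $N$ is conjugate near infinity in the sector to a parabolic germ, whose petals can be counted.

Section~\ref{sec:back} collects the known results that we need. Section~\ref{sec:turn} treats maps of a half-plane with bounded boundary turning, and involves no dynamics. Theorems~A and~B are proved in Section~\ref{sec:sectors}, and Theorem~C in Section~\ref{sec:ex}.

\section{Background}\label{sec:back}

We write $\D(z,r)$ for a Euclidean disc, $\D = \D(0,1)$, and $\HH$ for the upper half-plane. Closures and boundaries are taken in $\C$. For $R > 0$ we set
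\[
A_R = \{w \in \overline{\HH} : |w| \ge R\}.
\]
Standard facts on iteration and on conformal maps can be found in \cite{milnor} and \cite{pom}.

Let $U$ be the immediate basin of $\xi$, let $\varphi: \D \to U$ be a Riemann map with $\varphi(0) = \xi$, and let
\[
g = \varphi^{-1} \circ N \circ \varphi.
\]
Then $|g(u)| < |u|$ for $u \neq 0$. Accesses to infinity correspond bijectively to the points $\zeta \in \bd\D$ at which $\varphi$ has angular limit $\infty$. A curve $\gamma \subset U$ from $\xi$ to $\infty$ belongs to the access given by $\zeta$ if and only if $\varphi^{-1}(\gamma)$ lands at $\zeta$ (see \cite[Correspondence Theorem]{acc}). By the Julia--Wolff Lemma, the access is regular if and only if $\zeta$ is a boundary fixed point of $g$ with finite angular derivative $\lambda$, and then $\lambda > 1$. Since $N$ has no finite fixed points in its Julia set, every such boundary fixed point comes from an access to infinity \cite[Theorem~A(b)]{acc}.

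In \cite{rs} an access is called \emph{invariant} if it contains $N(\gamma)$ whenever it contains $\gamma$. It is shown in \cite[Section~3]{rs} that $g$ then extends holomorphically to a neighbourhood of $\zeta$ and fixes $\zeta$, so such an access is regular. For general regular accesses, the following theorem of Poggi-Corradini replaces the linearization of $g$ at $\zeta$.

\begin{thm}[\cite{pc}]\label{thm:pc}
Let $g: \D \to \D$ be holomorphic, with a boundary fixed point $\zeta$ of angular derivative $\lambda \in (1,\infty)$. Then there is a holomorphic map $\tau: \{\Re t > 0\} \to \D$ such that $g(\tau(t)) = \tau(\lambda t)$, and
\[
\tau(t) \to \zeta, \qquad \arg\frac{\zeta - \tau(t)}{\zeta t} \to 0
\]
as $t \to 0$ non-tangentially.
\end{thm}

The gradient estimate for harmonic functions, applied to the last argument, gives $t\tau'(t)/(\tau(t) - \zeta) \to 1$ as $t \to 0^+$. Hence, for small $t_0$, the set $\tau((0,t_0])$ is a simple analytic arc and $\tau'(t)/|\tau'(t)| \to -\zeta$. By the Schwarz--Pick Lemma, the hyperbolic length of $\tau([t,\lambda t])$ is bounded.

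Let $h$ be an injective $C^1$ map on a convex subset of $\C$, with non-vanishing complex derivative. We put
\[
Q_h(x,y) = \frac{h(x) - h(y)}{(x-y)h'(x)}, \qquad Q_h(x,x) = 1.
\]
This function is continuous and has no zeros. By $\log Q_h$ and $\arg Q_h$ we always mean the continuous branches vanishing on the diagonal. The Koebe Distortion Theorem gives the following.

\begin{lem}\label{lem:Q}
Let $h$ be univalent in $\D$ or in $\HH$. Then $\log Q_h(x,y)$ is bounded if the hyperbolic distance between $x$ and $y$ is bounded, and tends to $0$ if this distance tends to $0$.
\end{lem}

A \emph{direct singularity} of $f^{-1}$ over $0$ is a nested family of components $\Omega(\varepsilon)$ of the sets $\{|f| < \varepsilon\}$, $\varepsilon > 0$, such that $f$ has no zeros in $\Omega(\varepsilon)$ for small $\varepsilon$. The sets $\Omega(\varepsilon)$ are its \emph{neighbourhoods}. They leave every compact set as $\varepsilon \to 0$. The singularity is \emph{logarithmic} if $f: \Omega(\varepsilon) \to \D(0,\varepsilon)\setminus\{0\}$ is a universal covering for some $\varepsilon$. By Iversen's Theorem, every component of $\{|f| < \varepsilon\}$ without zeros of $f$ is a neighbourhood of a direct singularity (see \cite[Section~2]{be}). From now on, all singularities are understood to be over $0$.

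\begin{DCA}[{\cite[\S XI.4]{nev}}]
An entire function of finite lower order has only finitely many direct singularities.
\end{DCA}

We also use a result of Bergweiler and Eremenko.

\begin{thm}[{\cite[Theorem~5]{be}}]\label{thm:be}
If a direct singularity of an entire function is not logarithmic, then each of its neighbourhoods is also a neighbourhood of other direct singularities.
\end{thm}

Part~$(b)$ of the next lemma is a quantitative form of the result of Buff and R\"uckert mentioned above \cite[Theorem~4.1]{br}. We give the short proof because we need the constant to be absolute.

\begin{lem}\label{lem:step}
There is an absolute constant $K \ge 8$ with the following properties.
\begin{itemize}
\item[$(a)$] Let $f(z) \neq 0$ and let $\chi$ be univalent in $\D(0,K)$, with $\chi(0) = z$ and $f(\chi(t)) = f(z)e^t$. Then $N(z) = \chi(t)$ for some $t$ with $|t+1| < 1/2$.
\item[$(b)$] Let $\Omega$ be a component of $\{|f| < \eta\}$ such that $f: \Omega \to \D(0,\eta)\setminus\{0\}$ is a universal covering. Then $N$ maps $\Omega' = \{z \in \Omega : |f(z)| < \eta e^{-K}\}$ into itself, and $f \circ N^n \to 0$ and $N^n \to \infty$ in $\Omega'$. So $\Omega'$ lies in a virtual immediate basin.
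\end{itemize}
\end{lem}

\begin{proof}
In $(a)$ we have $N(z) = \chi(0) - \chi'(0)$. If $K$ is large, then by the Koebe Distortion Theorem $(\chi(t) - \chi(0))/\chi'(0)$ differs from $t$ by less than $1/2$ for $|t| \le 2$, and Rouch\'e's Theorem applies. In $(b)$, the map $\log f$ is conformal from $\Omega$ onto a half-plane, so $(a)$ applies to every $z \in \Omega'$. It gives $N(z) \in \Omega$ and $|f(N(z))| < e^{-1/2}|f(z)|$.
\end{proof}

\section{Maps of the half-plane with bounded boundary turning}\label{sec:turn}

We say that a holomorphic function $\Lambda$ in $\HH$ has \emph{moderate growth} if
\[
|\Lambda(w)| \le C \left(\frac{|w+i|^2}{\Im w}\right)^k, \qquad w \in \HH,
\]
for some constants $C$ and $k$. In the variable $v = (w-i)/(w+i) \in \D$ this means that $\Lambda = O((1-|v|)^{-k})$. By the Cauchy estimates, $\Lambda'$ then has moderate growth as well.

\begin{lem}\label{lem:jensen}
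Let $E$ be holomorphic and of moderate growth in $\HH$. Suppose that $E$ extends holomorphically across the rays $(-\infty,-R]$ and $[R,\infty)$, has no zeros on them, and has a bounded continuous argument on each of them. Then $E$ has finitely many zeros in $A_R$.
\end{lem}

\begin{proof}
Increasing $R$, we may assume that there are no zeros of modulus $R$. Let $n(r)$ be the number of zeros in $A_R \cap \D(0,r)$ and let $J(r) = \int_0^\pi \log|E(re^{i\theta})|\,d\theta$. The function $J$ is continuous. If there are no zeros of modulus $r$, then $rJ'(r)$ is the increment of $\arg E$ along the semicircle of radius $r$. By the Argument Principle, it equals $2\pi n(r) + O(1)$. So $n(r) \to \infty$ would imply $J(r)/\log r \to \infty$. But moderate growth gives $J(r) \le C \log r$ for large $r$.
\end{proof}

\begin{prop}\label{prop:fingers}
Let $\Lambda$ be holomorphic in $\HH$ and smooth in $\overline{\HH}$. Suppose that $\Lambda'$ has no zeros on $\R$ and has a bounded continuous argument there. If $\Lambda$ is not of moderate growth, then there are arbitrarily many pairwise disjoint domains, each of which is a component of a set $\{\Re\Lambda < c\}$ and has closure disjoint from $\R$.
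\end{prop}

\begin{proof}
\emph{Step 1: an arc whose image winds many times.} We use a rescaling argument of Wiman--Valiron type. In this step we regard $\Lambda$ as a function of $v \in \D$. Since it is not of moderate growth, for every integer $\nu \ge 1$ there is $s < 1$ such that the maximum of $(s - |v|)^\nu|\Lambda(v)|$ over $|v| \le s$ is attained at a point $v_\nu$ with $|v_\nu| > 1/2$. Put
\[
\delta_\nu = \frac{s - |v_\nu|}{\nu}, \qquad \eta_\nu(t) = v_\nu + \delta_\nu t \frac{v_\nu}{|v_\nu|}.
\]
Then $|\eta_\nu(t)| \le |v_\nu| + \delta_\nu(\Re t + \delta_\nu|t|^2)$. So for $t$ in a compact set and large $\nu$,
\[
\left|\frac{\Lambda(\eta_\nu(t))}{\Lambda(v_\nu)}\right| \le \left(1 - \frac{\Re t + \delta_\nu|t|^2}{\nu}\right)^{-\nu} \longrightarrow |e^t|.
\]
Every limit function of these quotients is entire, is bounded by $|e^t|$ and equals $1$ at $0$. By Liouville's Theorem, the quotients converge to $e^t$. Their logarithms converge to $t$ and can therefore be inverted on larger and larger discs.

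Fix a large integer $k$. Translating $t$ and returning to $\HH$, we obtain $M > 0$ and a univalent map $\eta$ from a convex neighbourhood of the segment $[0, 2\pi i k]$ into $\HH$, such that
\[
\Lambda(\eta(t)) = Me^t.
\]
Let $\sigma = \eta([0,2\pi i k])$. We call the side of $\sigma$ corresponding to $\Re t > 0$ its \emph{outer} side. By Sard's Theorem, there is a small $s_0 > 0$ such that $-M' = -Me^{s_0}$ is a regular value of $\Re\Lambda$ both on $\HH$ and on $\R$. For $j = 1, \ldots, k$ set
\[
p_j = \eta((2j-1)\pi i), \qquad q_j = \eta((2j-1)\pi i + s_0).
\]
Let $e_j$ be the arc from $p_j$ to $q_j$ which is the image of a horizontal segment under $\eta$, and let $\sigma_{ij}$ be the part of $\sigma$ between $p_i$ and $p_j$. Let $\Omega_j$ be the component of $\{w \in \HH : \Re\Lambda(w) < -M\}$ containing $e_j \setminus \{p_j\}$. It is disjoint from $\sigma$.

\emph{Step 2: the domains $\Omega_j$ are distinct.} Suppose that $\Omega_i = \Omega_j$ with $i < j$. Join $p_i$ to $p_j$ by a simple arc in $\Omega_i$ which begins along $e_i$ and ends along $e_j$. Together with $\sigma_{ij}$ it forms a Jordan curve on which $\Re\Lambda \le M$, so $\Re\Lambda < M$ inside this curve. Arbitrarily close to $\sigma_{ij}$ on its outer side there are points with $\Re\Lambda > M$. Hence the outer side of $\sigma_{ij}$ faces the exterior of the curve. As $e_i$ leaves $\sigma$ on the outer side, the part of $\sigma$ from $p_i$ to $\eta(0)$ starts into the interior. It does not meet the curve again, so $\eta(0)$ is an interior point. This contradicts $\Lambda(\eta(0)) = M$.

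\emph{Step 3: few level curves reach $\R$.} Let $\ell_j$ be the component of $\{w \in \overline{\HH} : \Re\Lambda(w) = -M'\}$ containing $q_j$. It is a smooth curve, transversal to $\R$, and by the Maximum Principle it is not a loop. Since $\ell_j \cap \HH \subset \Omega_j$, these curves are pairwise disjoint. Call $j$ \emph{bad} if $\ell_j$ meets $\R$. For bad $j$, let $\alpha_j$ be an arc which follows $e_j$ and then $\ell_j$ up to a point of $\R$.

For bad indices $i < j$, the cross-cut $\alpha_i \cup \sigma_{ij} \cup \alpha_j$ and an interval of $\R$ enclose a bounded Jordan domain $\Delta_{ij}$. Suppose that $\Delta_{ij}$ lies on the outer side of $\sigma_{ij}$. Its positively oriented boundary consists of six smooth arcs. The total rotation of the tangent along these arcs is $2\pi$ minus the sum of six exterior angles, so it is at least $-4\pi$. The increment of $\arg\Lambda'$ along $\bd\Delta_{ij}$ is non-negative by the Argument Principle. Hence the total rotation of the tangent along the $\Lambda$-images of the six arcs is also at least $-4\pi$.

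Four of these images are straight segments. The image of $\sigma_{ij}$ is a circle traversed $j-i$ times clockwise. Along the image of the real interval the rotation is at most $C_0$, the oscillation of $\arg\Lambda'$ on $\R$. Therefore
\begin{equation}\label{eq:gap}
2\pi(j-i) \le C_0 + 4\pi.
\end{equation}

Now let $i < j < l$ be bad. The tripod $\alpha_i \cup \alpha_j \cup \alpha_l \cup \sigma_{il}$ divides $\HH$ into three domains, only one of which is unbounded. One of them lies on the outer side of $\sigma_{ij}$, and another on the outer side of $\sigma_{jl}$. So \eqref{eq:gap} holds for at least one of the pairs $(i,j)$ and $(j,l)$. It follows that the number of bad indices is bounded by a constant $C_1$ depending only on $C_0$.

\emph{Step 4: conclusion.} If $j$ is not bad, then $\ell_j$ tends to $\infty$ in both directions. It cuts off from $\HH$ a domain $H_j$ whose closure is disjoint from $\R$. If $\sigma \subset H_j$ for some such $j$, then $H_j$ contains the $k-1$ domains $\Omega_i$, $i \neq j$. Otherwise, for every such $j$, the prolongation of $e_j$ beyond $q_j$ enters $H_j$. Then $H_j \cap \Omega_j$ contains a component of $\{\Re\Lambda < -M'\}$, and we obtain at least $k - C_1$ domains of the required kind. As $k$ is arbitrary, the proof is complete.
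\end{proof}

\section{Sectors without zeros: Proofs of Theorems A and B}\label{sec:sectors}

Let $S$ be a sector of $U$ containing no zeros of $f$, and let $\zeta_1, \zeta_2 \in \bd\D$ correspond to its two accesses. Then $\varphi^{-1}(S \cap U)$ is a circular sector over an arc $I \subset \bd\D$. We choose the labels so that $I$ runs clockwise from $\zeta_1$ to $\zeta_2$. We first replace $S$ by a domain whose boundary is invariant near infinity.

Take the maps $\tau_1$, $\tau_2$ from Theorem~\ref{thm:pc} for $\zeta_1$, $\zeta_2$. Let $\beta$ be a smooth cross-cut of $\D$ which leaves $\zeta_1$ along $\tau_1((0,t_0])$, runs clockwise along a circle $|u| = \mathrm{const}$ close to $I$, and reaches $\zeta_2$ along $\tau_2((0,t_0])$, with the two corners rounded off. Then $\varphi(\beta) \cup \{\infty\}$ is a Jordan curve. Let $V$ be the component of $\C \setminus \varphi(\beta)$ on its left. Thus $\xi \notin \overline V$, and $V \cap U$ is the image under $\varphi$ of the domain between $\beta$ and $I$.

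\begin{lem}\label{lem:SV}
We have $S \setminus U = V \setminus U$, and a direct singularity lies in $S$ if and only if it lies in $V$.
\end{lem}

\begin{proof}
Let $\Sigma \subset \D$ be the set of points within a fixed hyperbolic distance of the radii to $\zeta_1$ and $\zeta_2$, so large that $\beta \subset \Sigma$. The set $\Sigma \cup \{\zeta_1,\zeta_2\}$ is starlike, and $\varphi$ is continuous on it if we put $\varphi(\zeta_j) = \infty$. So the Jordan curves $\bd S \cup \{\infty\}$ and $\bd V \cup \{\infty\}$ are homotopic in $\varphi(\Sigma) \cup \{\infty\}$, and they separate the same pairs of points outside this set. Both $S$ and $V$ contain $\varphi(u)$ for $u$ near the midpoint of $I$. Hence $S \setminus \varphi(\Sigma) = V \setminus \varphi(\Sigma)$. This proves the first assertion, and also the second one for singularities having a neighbourhood disjoint from $\varphi(\Sigma)$.

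As $u \to \zeta_j$ in a Stolz angle, $\varrho_\D(u,g(u))$ is bounded and $|u - g(u)| \sim (\lambda_j - 1)|u - \zeta_j|$, where $\lambda_j$ is the angular derivative. By Lemma~\ref{lem:Q},
\[
\left|\frac{(f\circ\varphi)'(u)}{(f \circ\varphi)(u)}\right| = \frac{1}{|Q_\varphi(u,g(u))|\,|u - g(u)|} \le \frac{C}{1-|u|}.
\]
So every point of $\varphi(\Sigma)$ near $\infty$ can be joined to $\bd S$ and to $\bd V$ by paths along which $\log|f|$ varies by a bounded amount. Hence, if all neighbourhoods of a singularity meet $\varphi(\Sigma)$, then they all meet $\bd S$ and $\bd V$, and the singularity lies in neither domain.
\end{proof}

The zeros of $f$ and $f'$ other than $\xi$ lie outside $U$, and so do the virtual immediate basins. By Lemma~\ref{lem:SV}, it is therefore enough to prove Theorem~A with $V$ in place of $S$.

Let $\psi: \HH \to V$ be a conformal map with $\psi(\infty) = \infty$. It extends to a homeomorphism of the closures. By the Kellogg--Warschawski Theorem it is smooth in $\overline{\HH}$ with $\psi' \neq 0$, and by reflection it is holomorphic at real points of large modulus. Since $f$ has no zeros in $\overline V$, we can define on $\overline{\HH}$
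\[
\Lambda = \log (f \circ \psi), \qquad F = N \circ \psi, \qquad \text{so that} \qquad \Lambda' = \frac{\psi'}{\psi - F}.
\]
We parametrize $\beta$ by $u(x) = \varphi^{-1}(\psi(x))$, $x \in \R$, which runs from $\zeta_1$ to $\zeta_2$. Since $g(\tau_j(t)) = \tau_j(\lambda_j t)$, for real $x$ of large modulus we have
\begin{equation}\label{eq:T}
g(u(x)) = u(T(x)), \qquad F(x) = \psi(T(x)), \qquad 0 < \frac{T(x)}{x} < 1,
\end{equation}
where $T$ is a real function with $T' > 0$ and $T(x) \to \pm\infty$ as $x \to \pm\infty$. Put
\[
q(x) = \arg Q_\varphi(u(x), g(u(x))).
\]

\begin{lem}\label{lem:turn}
The function $\Lambda'$ has no zeros on $\R$ and has a bounded continuous argument there. The increment of $\arg(1/\Lambda')$ along $[-r,r]$ equals $q(r) - q(-r) - \pi + o(1)$ as $r \to \infty$.
\end{lem}

\begin{proof}
On $\R$ we have
\[
\frac{1}{\Lambda'} = \frac{\varphi(u) - \varphi(g(u))}{\varphi'(u)u'} = Q_\varphi(u,g(u)) \cdot \left(1 - \frac{g(u)}{u}\right) \cdot \frac{u}{u'}.
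\]
The argument $q$ of the first factor is bounded by Lemma~\ref{lem:Q}. The second factor has positive real part. Its argument tends to $0$ at both ends, because the direction of $\tau_j(t) - \tau_j(\lambda_j t)$ tends to $\zeta_j$. By the construction of $\beta$, the argument of $u'/u$ tends to $\pi$ as $x \to -\infty$, equals $3\pi/2$ on the circular part, and tends to $2\pi$ as $x \to +\infty$.
\end{proof}

Next we show that for $\Lambda$ of moderate growth, $T$ is the restriction of a holomorphic germ at infinity.

\begin{prop}\label{prop:germ}
Suppose that $\Lambda$ has moderate growth. Then $f'$ has finitely many zeros in $V$. Moreover, $T$ extends holomorphically to a punctured neighbourhood of $\infty$, we have $T(A_R) \subset \overline{\HH}$ and $F = \psi \circ T$ in $A_R$ for large $R$, and
\begin{equation}\label{eq:germ}
w - T(w) = cw^{1-m}(1 + O(1/w)) \qquad \text{as } w \to \infty,
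\end{equation}
where $c > 0$ and $m \ge 0$ is an even integer.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:jensen} and~\ref{lem:turn}, $\Lambda'$ has finitely many zeros. So $f'$ has finitely many zeros in $V$, and $F$ has finitely many poles.

\emph{Step 1: $F(w) \to \infty$ as $w \to \infty$ in $\overline{\HH}$.} Let $B \subset U \setminus \overline V$ be a disc centred at $\xi$. For $a \in B$ consider
\[
E_a = \Lambda' - \frac{\psi'}{\psi - a} = \Lambda' \cdot \frac{F - a}{\psi - a}.
\]
By the Koebe One-Quarter Theorem, $|\psi'/(\psi - a)| \le 2/\Im w$, so $E_a$ has moderate growth. By the same theorem, $|\varphi'/(\varphi - a)| \le 4/(1-|u|)$ near $\bd\D$. The arc of $\beta$ from $u(x)$ to $u(T(x))$ has bounded hyperbolic length. Integrating $\varphi'/(\varphi - a)$ along it, we see that $(F-a)/(\psi - a)$ has a bounded continuous logarithm for real $x$ of large modulus. Thus Lemma~\ref{lem:jensen} applies to $E_a$, and $F$ takes each value $a \in B$ only finitely many times.

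By Baire's Theorem, the open sets $F(\operatorname{int} A_n)$, $n \ge 1$, cannot all be dense in $B$. Hence $1/(F - a)$ is bounded in $A_n$ for some $n$ and some $a \in B$. By \eqref{eq:T}, this function tends to $0$ along both real rays. By Lindel\"of's Theorem, it tends to $0$ as $w \to \infty$ in $A_n$.

\emph{Step 2: cross-cuts mapped into $V$.} Let $R$ be so large that $F$ has no poles in $A_R$ and \eqref{eq:T} holds for $|x| \ge R$. On the open set $O = \{w \in \operatorname{int} A_R : F(w) \in V\}$ we define $T = \psi^{-1} \circ F$. Since $T' > 0$ on the real rays, $O$ contains a one-sided neighbourhood of each of the rays $(R,\infty)$ and $(-\infty,-R)$. Let $O_+$ and $O_-$ be the corresponding components of $O$. We show by a length--area argument that $O_+ = O_-$.

Choose $R_1$ so that $\psi(A_{R_1})$ is disjoint from the $F$-image of the semicircle $|w| = R$. By Step~1, there is $R_2 > R$ such that $|w| < R_2$ whenever $w \in O$ and $|T(w)| \le R_1$. For large $r$, let $\mathcal C_\pm$ be the family of paths in $\operatorname{int} A_{R_1}$ which start on the ray $\pm[r,\infty)$ and end at a non-real point of modulus $R_1$. Then
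\begin{equation}\label{eq:mod}
\operatorname{mod} \mathcal C_\pm \ge \frac{\pi}{\log(r/R_1) + 2\pi}.
\end{equation}
Indeed, in the coordinate $\log w$ the family $\mathcal C_+$ contains the polygonal paths with vertices $\log r + t$, $\log r + t + it$ and $\log R_1 + it$, where $0 < t < \pi$. They are disjoint and have length at most $\log(r/R_1) + 2\pi$, so \eqref{eq:mod} follows from the Cauchy--Schwarz inequality. The family $\mathcal C_-$ is symmetric to $\mathcal C_+$.

Take a path of $\mathcal C_\pm$ with initial point $x$, and lift it under $T$ starting from the real point $T^{-1}(x)$. By \eqref{eq:T}, this point has modulus greater than $r$. The lift enters $O_\pm$. It cannot reach the semicircle $|w| = R$ by the choice of $R_1$, it cannot return to $\R$ by \eqref{eq:T}, and it cannot tend to $\infty$ by Step~1. So the whole path lifts, and the lift ends in $\D(0,R_2)$. Holomorphic maps do not increase the modulus of a path family. Hence both families of lifts satisfy the lower bound in \eqref{eq:mod}.

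All the lifts cross the half-annulus $\{w \in \HH: R_2 < |w| < r\}$. If $O_+$ and $O_-$ were disjoint, the moduli of the two families would add up, giving
\[
\frac{2\pi}{\log(r/R_1) + 2\pi} \le \frac{\pi}{\log(r/R_2)}.
\]
This is false for large $r$. So $O_+ = O_-$.

\emph{Step 3: reflection.} Step~2 applies to every large $R$. So there are disjoint cross-cuts $\kappa_n \to \infty$ of $\HH$, joining the negative to the positive real axis, with $F(\kappa_n) \subset \overline V$. In the region between $\kappa_1$ and $\kappa_n$ the map $F$ is holomorphic and bounded, and it sends the boundary into $\overline V$. Since $\C \setminus \overline V$ is connected and unbounded, $F$ maps the whole region into $\overline V$, and hence into $V$.

Thus $T = \psi^{-1} \circ F$ is defined in $A_R$ for large $R$. It is real on $\R$ and tends to $\infty$ at $\infty$. By reflection it extends to a punctured neighbourhood of $\infty$, with a pole at $\infty$. By \eqref{eq:T}, this pole is simple and $1 - T(w)/w$ is positive on both real rays. This gives \eqref{eq:germ}.
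\end{proof}

\begin{prop}\label{prop:count}
Under the assumption of Proposition~{\rm\ref{prop:germ}}, let $P$ be the number of zeros of $f'$ in $V$, counted with multiplicity. Then $m = 2P$ and $P \ge 1$.
\end{prop}

\begin{proof}
In $A_R$ we have $1/\Lambda'(w) = Q_\psi(w,T(w))(w - T(w))$. For real $x, y$,
\[
\arg Q_\psi(x,y) = \arg Q_\varphi(u(x),u(y)) + \arg Q_u(x,y),
\]
because both sides are continuous, agree modulo $2\pi$ and vanish on the diagonal. The direction of $u'$ converges at each end of $\R$, so $\arg Q_u(x,T(x)) \to 0$. Hence $\arg Q_\psi(x,T(x)) = q(x) + o(1)$ as $x \to \pm\infty$. By \eqref{eq:germ}, the increment of $\arg(1/\Lambda')$ along the semicircle from $r$ to $-r$ is
\[
q(-r) - q(r) + (1-m)\pi + o(1).
\]
We add the increment along $[-r,r]$ from Lemma~\ref{lem:turn} and apply the Argument Principle. This gives $-2\pi P = -m\pi$.

To see that $P \ge 1$, consider $W = U \cup V$. This domain is simply connected, since $U$ and $V$ are simply connected and $U \cap V$ is connected. We have $V \not\subset U$. Otherwise $V$ would be the image of the domain between $\beta$ and $I$, and $\varphi$ would tend to $\infty$ along the whole arc $I$, which is impossible. In the same way $\C \setminus \overline V \not\subset U$. So $W \neq U$ and $W \neq \C$.

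Suppose that $P = 0$. Then $F$ has no poles. For large $r$ it maps the boundary of $\HH \cap \D(0,r)$ to a closed curve in $W$, which has winding number zero around every point of $\C \setminus W$. By the Argument Principle, $N(V) \subset W$, and so $N(W) \subset W$. By Montel's Theorem, $W$ lies in the Fatou set. This is impossible, because $U$ is a Fatou component and $U \subsetneq W$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
We may assume that the number $n \ge 0$ of direct singularities lying in $V$ is finite. If a component of $\{\Re\Lambda < c\}$ has closure disjoint from $\R$, then $\psi$ maps it onto a component of $\{|f| < e^c\}$ contained in $V$. This is a neighbourhood of a direct singularity lying in $V$. So by Lemma~\ref{lem:turn} and Proposition~\ref{prop:fingers}, $\Lambda$ has moderate growth. By Propositions~\ref{prop:germ} and~\ref{prop:count}, $T$ has a parabolic fixed point at $\infty$ with $m = 2P \ge 2$ attracting directions, given by $w^m < 0$. None of them is real, and those in $\HH$ are
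\[
\arg w = \theta_j = \frac{(2j-1)\pi}{m}, \qquad j = 1, \ldots, P.
\]
It remains to show that $V$ contains exactly $P$ virtual immediate basins and that $n = P$.

Let $\Pi_j \subset \HH$ be a small attracting petal for the direction $\theta_j$. Then $\psi(\Pi_j)$ lies in a virtual immediate basin. This basin is disjoint from $\bd V \subset U$, so it is contained in $V$. Conversely, take a virtual immediate basin contained in $V$. By the Leau--Fatou Flower Theorem, every orbit in it enters exactly one of the sets $\psi(\Pi_j)$. The index $j$ depends locally constantly on the initial point, so it is constant on the basin. Hence there are exactly $P$ such basins.

By Lemma~\ref{lem:Q} and \eqref{eq:germ}, $Q_\psi(w,T(w)) \to 1$ as $w \to \infty$ in any angle $\varepsilon \le \arg w \le \pi - \varepsilon$. In such an angle we therefore have $\Lambda'(w) \sim w^{m-1}/c$ and
\[
\Lambda(w) \sim \frac{w^m}{cm}.
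\]
So $\Re\Lambda \to -\infty$ in the angle $|\arg w - \theta_j| \le \pi/(4m)$, while $\Re\Lambda$ is bounded below on the boundary of the angle $|\arg w - \theta_j| < 3\pi/(4m)$. The larger angles are pairwise disjoint. Hence the images under $\psi$ of the smaller ones determine $P$ different direct singularities lying in $V$.

Finally, take any direct singularity lying in $V$. As there are only finitely many, it is logarithmic by Theorem~\ref{thm:be}. By Lemma~\ref{lem:step}$(b)$, some orbit of $N$ eventually stays in each of its neighbourhoods. In the coordinate $w$ this orbit tends to $\infty$ in one of the directions $\theta_j$. So the singularity is one of the $P$ found above, and $n = P$.
\end{proof}

An immediate basin other than $U$ which meets a sector is contained in it. So Corollary~A' follows from Theorem~A and the Denjoy--Carleman--Ahlfors Theorem.

\begin{proof}[Proof of Theorem~{\rm B}]
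Since $S$ contains no immediate basin, $f$ has no zeros in $S$. By Theorem~A, some direct singularity lies in $S$. If a logarithmic singularity lay in $S$, then by Lemma~\ref{lem:step}$(b)$ a virtual immediate basin would meet $S$, and hence be contained in $S$. So there is none.

By Theorem~\ref{thm:be}, every neighbourhood $\Omega(\varepsilon) \subset S$ of a direct singularity then contains two disjoint neighbourhoods of direct singularities, corresponding to some $\varepsilon' < \varepsilon/2$. Repeating this, we obtain a binary tree of neighbourhoods. Its infinite branches define uncountably many different direct singularities lying in $S$.
\end{proof}

\begin{rem}
A weaker notion of invariant access is used in \cite{acc}, which allows the angular derivative of $g$ to be infinite. The restatement of \cite[Theorem~5.1]{rs} in \cite{ber}, in terms of arbitrary invariant curves, does not exclude this case either. Our proof of Lemma~\ref{lem:turn} needs a finite angular derivative, and we do not know whether Theorems~A and~B hold without it.
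\end{rem}

\section{Examples: Proof of Theorem C}\label{sec:ex}

As in \cite{ber}, we use functions of the form
\[
f_G(z) = z\exp\left(\int_0^z \frac{G(t) - 1}{t}\,dt\right), \qquad \text{with Newton map} \qquad N_G(z) = z - \frac{z}{G(z)},
\]
where $G$ is entire and $G(0) = 1$. The only zero of $f_G$ is $0$, and its critical points are the zeros of $G$. In \cite{ber}, virtual immediate basins are excluded by placing very many zeros of $G$ on a sequence of circles. To keep the growth small, we add the zeros one at a time.

Fix $d \ge 2$. Let $G_0(z) = 1 + z^d$ and $R = 3e^K$, where $K$ is the constant from Lemma~\ref{lem:step}. Consider the conditions
\begin{equation}\label{eq:close}
G(0) = 1, \qquad |G(z) - G_0(z)| \le 4^{-d} \quad \text{for } |z| \le R.
\end{equation}
They imply that $G$ has $d$ zeros in $\D(0,2)$ and that $|G(z)| \ge 1$ for $2 \le |z| \le R$. There is $\varepsilon > 0$ such that $|f_G(z)| > \varepsilon$ for $1 \le |z| \le R$ and all $G$ satisfying \eqref{eq:close}. Put $\delta = \varepsilon e^{-K-1}$.

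We call a polynomial $G$ \emph{admissible} if it satisfies \eqref{eq:close} with strict inequality, and $|f_G(z)| < \delta$ at every zero $z$ of $G$ with $|z| > R$. The polynomial $G_0$ is admissible. Among polynomials of a fixed degree with $G(0) = 1$, admissibility is an open condition.

\begin{lem}\label{lem:basin}
If $G$ is a locally uniform limit of admissible polynomials, then $f = f_G$ satisfies assertion~$(c)$ of Theorem~{\rm C}.
\end{lem}

\begin{proof}
We claim that for $|z| > R$ and $|f(z)| > \varepsilon/e$ there is a univalent map $\chi$ in $\D(0,K)$ with
\[
\chi(0) = z, \qquad f(\chi(t)) = f(z)e^t, \qquad |\chi| \ge 2.
\]
By Montel's and Hurwitz's Theorems, it suffices to prove this when $G$ is itself admissible. We solve the equation $\chi' = \chi/G(\chi)$ along the radii of $\D(0,K)$. Wherever $|G(\chi)| \ge 1$, we have $|\chi'/\chi| \le 1$. So the solution can neither cross the annulus $2 \le |z| \le R$ nor tend to $\infty$. Since $|f \circ \chi| > \delta$, it stays away from the zeros of $G$ outside $\D(0,R)$. Hence $\chi$ is holomorphic in $\D(0,K)$ and $|\chi| > 2$.

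If $\chi$ were not injective, it would map a vertical segment onto a Jordan curve on which $|f|$ is constant. This curve would surround $0$, and hence $\D(0,2)$. As $f$ has a single simple zero, it would be univalent inside the curve. But $\D(0,2)$ contains critical points of $f$. This proves the claim.

Let $Y = \{z : |z| > 1,\ |f(z)| < \varepsilon\}$. On $\bd Y$ we have $|z| > R$ and $|f| = \varepsilon$, so $N(\bd Y) \subset Y$ by the claim and Lemma~\ref{lem:step}$(a)$. By \eqref{eq:close}, $|N(z)| \le |z|/2$ in $U_0 = \D(0,1/2)$. Let $U_k$ be the component of $N^{-k}(U_0)$ containing $0$, so that $U = \bigcup_k U_k$. If $U_k$ is disjoint from $Y$, then $U_{k+1}$ is disjoint from $\bd Y$, and hence from $Y$. Therefore $U \cap Y = \emptyset$.

So the claim applies to every $z \in U$ with $|z| > R$. Since $\chi$ omits $0$, the Koebe One-Quarter Theorem gives
\begin{equation}\label{eq:proper}
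|N(z) - z| = |\chi'(0)| \le \frac{4|z|}{K} \le \frac{|z|}{2} \qquad \text{for } z \in U,\ |z| > R.
\end{equation}
Hence $N: U \to U$ is proper, and its zeros in $U$ satisfy $|z| \le R$. By \eqref{eq:close} and Rouch\'e's Theorem, $z(G(z) - 1)$ has exactly $d+1$ zeros with $|z| \le R$, all of them in $U_0$. So $g$ is a Blaschke product of degree $d+1$ with $g(0) = 0$. It has exactly $d$ fixed points on $\bd\D$, which give exactly $d$ regular accesses.

If $\gamma$ belongs to the access given by a fixed point $\zeta$, then $g(\varphi^{-1}(\gamma))$ lands at $\zeta$, and $N(\gamma)$ tends to $\infty$ by \eqref{eq:proper}. So $N(\gamma)$ belongs to the same access.
\end{proof}

Let $\mathcal M_n$ be the connected complex manifold of polynomials $G$ of degree exactly $n \ge 2$ with $G(0) = 1$. For $G \in \mathcal M_n$, the map $N_G$ is rational of degree $n+1$. The point $\infty$ is a parabolic fixed point, of multiplicity $n+1$ for every iterate.

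\begin{lem}\label{lem:generic}
For $G$ in a dense subset of $\mathcal M_n$, the attracting basins of $N_G$ together with the parabolic basin of $\infty$ form a dense subset of $\C$.
\end{lem}

\begin{proof}
The Fatou set of $N_G$ is non-empty and hence dense. There are no Herman rings by \cite{shi}, and no wandering domains by Sullivan's Theorem. So it suffices to find a dense set of $G$ for which $N_G$ has no indifferent cycles in $\C$.

For $p \ge 1$ let $\Phi_p(G,\mu) = \prod_z (\mu - (N_G^p)'(z))$, the product being taken over the fixed points of $N_G^p$ in $\C$ with multiplicity. As the multiplicity of $\infty$ is constant, the coefficients of this polynomial in $\mu$ are holomorphic on $\mathcal M_n$. Suppose that it has a root of modulus one for all $G$ in an open set. On a smaller open set, such a root is a holomorphic function of $G$ and hence a constant $\mu_0$. Then $\Phi_p(\cdot,\mu_0)$ vanishes on all of $\mathcal M_n$.

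However, for $G = 1 + z^n$ the map $N_G$ is conjugate by $1/z$ to $z + z^{n+1}$. All $n$ finite critical points of this polynomial are attracted to the parabolic point $0$, one for each petal, so it has no other indifferent cycle. This contradiction shows that the closed set of those $G$ for which $\Phi_p(G,\cdot)$ has a root of modulus one is nowhere dense. Baire's Theorem completes the proof.
\end{proof}

The next lemma shows that one new distant zero of $G$ can prevent a given orbit from escaping.

\begin{lem}\label{lem:add}
Let $G$ be admissible, let $z_0$ lie in the parabolic basin of $\infty$ for $N_G$, and let $\eta > 0$. Then there are arbitrarily small $b \neq 0$ such that $G_b(z) = (1 - bz)G(z)$ is admissible, $|f_{G_b}(1/b)| < \eta$, and $z_0$ lies in the closure of the basin of $0$ for $N_{G_b}$.
\end{lem}

\begin{proof}
Write $f_b = f_{G_b}$ and $z_k(b) = N_{G_b}^k(z_0)$. We first show that for arbitrarily small $b$ we have $z_k(b) \in \{0,\infty\}$ for some $k$. Otherwise the functions $h_k(b) = bz_k(b)$ are holomorphic in a disc $\D(0,2s)$ and vanish only at $0$. They omit the value $1$, because $1/b$ is a pole of $N_{G_b}$. By Montel's Theorem, a subsequence is either bounded on the circle $|b| = s$ or tends to $\infty$ uniformly there. The first case contradicts $h_k'(0) = z_k(0) \to \infty$. In the second case, $h_k$ takes the value $1$ by Rouch\'e's Theorem, which is also a contradiction.

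For such $b$ we have $b \neq 0$, and $z_0$ lies in the basin of $0$ or in the Julia set, which is the boundary of this basin. We may assume that $\eta < \delta$ and that $\eta$ is smaller than the moduli of all critical values of $f_G$. It remains to show that $|f_b(1/b)| < \eta$ if $b$ is small enough, since admissibility then follows by continuity.

As $G$ is a polynomial and $z_{k+1}(0)/z_k(0) \to 1$, the integral of $G(t)/t$ along the segment from $z_k(0)$ to $z_{k+1}(0)$ tends to $-1$. Hence $f_G(z_k(0)) \to 0$. So we can fix $l$ such that for all small $b$ the points $z_0, z_1(b), \ldots, z_l(b)$ lie in $\C \setminus \{0\}$, and
\[
|z_l(b)| > 1, \qquad |f_b(z_l(b))| < \eta e^{-K}.
\]
Suppose that $b$ is small and $|f_b(1/b)| \ge \eta$. Then $f_b$ has no critical values in $\D(0,\eta)$, and its only finite asymptotic value is $0$. The component of $\{|f_b| < \eta\}$ containing $0$ lies in $\D$. So $f_b$ is a universal covering from the component containing $z_l(b)$ onto $\D(0,\eta) \setminus \{0\}$. By Lemma~\ref{lem:step}$(b)$, the orbit of $z_l(b)$ stays in this component. It never hits $0$ or $\infty$, contrary to the choice of $b$.
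\end{proof}

\begin{proof}[Proof of Theorem~{\rm C}]
Consider the Banach space of entire functions with finite norm
\[
\|G\| = \sup_{r \ge R} M(r,G)\, r^{1 - \omega(r)}.
\]
It contains all polynomials, and convergence in norm implies locally uniform convergence. Let $D_1, D_2, \ldots$ be discs forming a basis of the topology of $\C$. Let $\mathcal O_k$ be the set of those $G$ in this space, with $G(0) = 1$, for which $D_k$ meets the basin of an attracting cycle of $N_G$. Attracting cycles persist under small perturbations, so $\mathcal O_k$ is open in the affine subspace $\{G(0) = 1\}$.

Starting from $G_0$, we construct admissible polynomials $G_k \in \mathcal O_k$. Given $G_{k-1}$, use Lemma~\ref{lem:generic} to find a nearby admissible polynomial of the same degree for which $D_k$ meets an attracting basin or the parabolic basin of $\infty$. In the first case we take this polynomial as $G_k$. In the second case we obtain $G_k$ from it by Lemma~\ref{lem:add}, with $z_0 \in D_k$ and $\eta = 2^{-k}$. Both perturbations can be made arbitrarily small, so we can arrange that:
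\begin{itemize}
\item the polynomials $G_k$ converge in norm to a function $G \in \bigcap_k \mathcal O_k$,
\item at step $k$ each existing critical value of $f_{G_{k-1}}$ moves by less than $2^{-k}$, and at most one new critical value appears, of modulus less than $2^{-k}$.
\end{itemize}

Put $f = f_G$. By the Schwarz Lemma applied to $G - 1$,
\[
\log M(r,f) \le \log r + M(r,G) + 1 \le \log r + \|G\|\,r^{\omega(r) - 1} + 1
\]
for $r \ge R$, which gives $(a)$. Assertion $(c)$ is Lemma~\ref{lem:basin}. The attracting basins of $N$ are dense in $\C$, so every Fatou component meets one of them and is therefore contained in it. This is $(d)$.

To prove $(b)$, follow each critical value through the construction. It converges to a limit, whose modulus is at most $2^{1-k}$ if the value first appeared at step $k$. These limits together with $0$ form a compact set $Z$ with no accumulation point other than $0$. The singular values of $f_{G_k}$ lie within distance $2^{-k}$ of $Z$.

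Let $\Delta$ be a disc whose closure is disjoint from $Z$, and let $f(z) \in \Delta$. For large $k$ there is a branch of $f_{G_k}^{-1}$ in $\Delta$ sending $f_{G_k}(z)$ to $z$. These branches are univalent and omit $0$, so a subsequence converges to a branch of $f^{-1}$ in $\Delta$ sending $f(z)$ to $z$. Hence $\Delta$ is evenly covered by $f$, and all singular values of $f$ lie in $Z$.
\end{proof}

\end{document}
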